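# Separating hyperplanes and the sharpness of Wegner's representability bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tancer proved that the barycentric subdivision of a $d$-dimensional complex with nonzero van Kampen obstruction is not the nerve of convex sets in $\mathbb R^{2d}$. The main example is the $d$-skeleton of the $(2d+2)$-simplex. We derive the theorem from one observation: along a chain of pairs of disjoint faces, the normals of separating hyperplanes lie in an open half-space. We construct no map from the complex to $\mathbb R^{2d}$ and do not use the van Kampen–Flores theorem. For the main example, the whole proof is elementary convexity and one double count.

## 1. The theorem and earlier work

All complexes are finite. A simplicial complex is *$m$-representable* if its vertices can be assigned convex sets in $\mathbb R^m$ so that a set of vertices is a face exactly when the corresponding sets have a common point. The barycentric subdivision $\operatorname{sd}L$ has the nonempty faces of $L$ as its vertices and the chains of nonempty faces as its faces. We write $[n]=\{1,\dots,n\}$, and $\Delta_{2d+2}^{(d)}$ for the complex of all subsets of $[2d+3]$ with at most $d+1$ elements.

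Wegner [11], and independently Perel'man [8], showed that every $d$-dimensional complex is $(2d+1)$-representable. Wegner proved that this is sharp for $d=1$ and suggested that it is sharp for all $d$. Tancer confirmed this.

**Theorem (Tancer [9]).**

**(a)** *The complex $\operatorname{sd}\Delta_{2d+2}^{(d)}$ is not $2d$-representable.*

**(b)** *If $L$ is a $d$-dimensional complex with nonzero van Kampen obstruction, then $\operatorname{sd}L$ is not $2d$-representable.*

Theorem 1.1 of the arXiv version of [9] has the misprints "$d$-representable" for "$2d$-representable" and "vanishing" for "nonvanishing". The statement above is the one proved there. We assume $d\ge1$. The case $d=0$ is trivial, since $\mathbb R^0$ does not contain two disjoint nonempty sets.

**Previous proofs.** The simplest proof I know of is Tancer's. From a representation he builds a piecewise linear map to $\mathbb R^{2d}$ on the second subdivision $\operatorname{sd}\operatorname{sd}L$. He shows that "remote" faces of $\operatorname{sd}L$ have disjoint images, and deduces the same for disjoint faces of $L$. He then quotes the van Kampen–Flores theorem [5, Theorem 5.1.1] for (a), and its extension to complexes with nonzero obstruction for (b). White [12] developed this method into a general framework, which also starts by mapping an auxiliary complex into the convex sets.

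**What is new.** The contribution is the proof by separation, Lemma 1 below. It removes the second subdivision of $L$, the map into the convex sets, and the analysis of remote faces. Part (b) follows from Lemma 1 and the definition of the obstruction. Part (a) follows, independently of (b), from Lemma 1 and a classical finite form of the Borsuk–Ulam theorem. We prove that form in Section 5, so no topological theorem is quoted for (a).

## 2. The half-space lemma

Throughout, pairs of sets are ordered by inclusion in both entries:
$$(\sigma,\tau)\le(\sigma',\tau')\iff \sigma\subseteq\sigma'\ \text{ and }\ \tau\subseteq\tau'.$$
Let $P(L)$ be the set of ordered pairs of disjoint nonempty faces of $L$.

**Lemma 1.** *If $\operatorname{sd}L$ is $m$-representable, there is a function $u\colon P(L)\to\mathbb R^m$ with $u(\tau,\sigma)=-u(\sigma,\tau)$ such that no chain in $P(L)$ has $0$ in the convex hull of its vectors.*

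*Proof.* Let the convex sets $C_\sigma$ represent $\operatorname{sd}L$. We may assume that they are compact: pick one point in each nonempty intersection of the sets, and replace each set by the convex hull of the picked points it contains.

For $(\sigma,\tau)\in P(L)$, the sets $C_\sigma$ and $C_\tau$ are disjoint, so a hyperplane separates them strictly. Choose normals $u(\sigma,\tau)=-u(\tau,\sigma)$ with
$$\langle u(\sigma,\tau),\,p-q\rangle>0\qquad\text{for all }p\in C_\sigma,\ q\in C_\tau .$$

In a chain $(\sigma_1,\tau_1)<\dots<(\sigma_k,\tau_k)$, the $\sigma_i$ are nested, so the sets $C_{\sigma_i}$ have a common point $p$. Likewise the sets $C_{\tau_i}$ have a common point $q$. All the vectors $u(\sigma_i,\tau_i)$ therefore lie in the open half-space $\{x:\langle x,p-q\rangle>0\}$. ∎

## 3. Proof of (b)

We recall the standard definition of the integral van Kampen obstruction [7, §3], [10, §3]. The *deleted product* $\widetilde L$ is the polyhedral complex with cells $|\sigma|\times|\tau|$ for $(\sigma,\tau)\in P(L)$. It carries the free involution $(x,y)\mapsto(y,x)$. (One may equally use $|L|^2$ minus the diagonal, which is equivariantly homotopy equivalent to it.)

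Take any equivariant map from $\widetilde L$ to $S^\infty$ with the antipodal action. It induces a map $\widetilde L/\mathbb Z_2\to\mathbb{RP}^\infty$, which is unique up to homotopy. The *van Kampen obstruction* $\vartheta(L)$ is the pullback of the generator of $H^{2d}(\mathbb{RP}^\infty;\mathbb Z)$ under this map.

*Proof of (b).* Suppose that $\operatorname{sd}L$ is $2d$-representable, and take $u$ from Lemma 1. The barycentric subdivision of $\widetilde L$ has the elements of $P(L)$ as vertices and the chains as simplices. Extend $u$ affinely over these simplices. By Lemma 1 the extension is equivariant and nowhere zero, so $u/\|u\|$ is an equivariant map $\widetilde L\to S^{2d-1}$. Thus $\vartheta(L)$ is pulled back through $H^{2d}(\mathbb{RP}^{2d-1};\mathbb Z)=0$, and it vanishes. ∎

## 4. Proof of (a)

A *signed subset* of $[n]$ is a pair $X=(\sigma,\tau)$ of disjoint subsets of $[n]$, not both empty. The elements of $\sigma$ have sign $+$ and those of $\tau$ have sign $-$. The *size* of $X$ is the number of elements of $\sigma\cup\tau$, and $-X=(\tau,\sigma)$.

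**Lemma 2 (finite Borsuk–Ulam theorem).** *Assign a vector $U(X)\in\mathbb R^{n-1}$ to each signed subset $X$ of $[n]$, so that $U(-X)=-U(X)$. Then some chain has $0$ in the convex hull of its vectors.*

*Proof of (a).* Let $L=\Delta^{(d)}_{2d+2}$ and $n=2d+3$, and suppose that $\operatorname{sd}L$ is $2d$-representable. Take $u$ from Lemma 1, and put $u=0$ on the signed subsets of $[n]$ that are not in $P(L)$. Define
$$U(\sigma,\tau)=\Big(u(\sigma,\tau),\ \ \mathbf 1_{\sigma=\emptyset}-\mathbf 1_{\tau=\emptyset},\ \ \mathbf 1_{\sigma\notin L}-\mathbf 1_{\tau\notin L}\Big)\in\mathbb R^{2d+2}=\mathbb R^{n-1}.$$
Then $U(-X)=-U(X)$. By Lemma 2, after discarding terms with coefficient zero, there is a nonempty chain of pairs $(\sigma_i,\tau_i)$ with
$$\sum_i\lambda_i\,U(\sigma_i,\tau_i)=0,\qquad\text{all }\lambda_i>0 .$$

By the second-to-last coordinate, some $\sigma_i$ is empty if and only if some $\tau_j$ is empty. In that case the smallest pair of the chain would be $(\emptyset,\emptyset)$, which is excluded. So all the sets are nonempty.

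By the last coordinate, some $\sigma_i$ is a nonface if and only if some $\tau_j$ is a nonface. In that case the largest pair would have size at least $2(d+2)>n$, which is impossible. So all the sets are faces.

The chain therefore lies in $P(L)$, and $\sum_i\lambda_i\,u(\sigma_i,\tau_i)=0$ contradicts Lemma 1. ∎

The use of extra coordinates to exclude unwanted pairs is modelled on Matoušek's combinatorial proof of Kneser's conjecture [6] and on the constraint method of Blagojević, Frick and Ziegler [1].

## 5. Proof of Lemma 2

Lemma 2 is not new. The chains of signed subsets form the barycentric subdivision of the boundary of the $n$-dimensional cross-polytope. So $U$ extends affinely to an odd map $S^{n-1}\to\mathbb R^{n-1}$, and every continuous odd map of this kind has a zero by the Borsuk–Ulam theorem [2].

A reader who accepts that theorem can stop here. For completeness we give a direct proof, following the classical parity arguments for Tucker's lemma (see Fan [3] and Freund and Todd [4]).

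*Proof.* Suppose that no chain has $0$ in the convex hull of its vectors. This remains true after a small perturbation that keeps $U(-X)=-U(X)$. No chain contains both $X$ and $-X$, so the vectors of any one chain can be perturbed independently. We may therefore assume general position: for each $1\le k<n$, after truncation to the first $k$ coordinates, any $k$ vectors of a chain are linearly independent and any $k+1$ are affinely independent.

A *$k$-flag* is a chain $X_1<\dots<X_k$ of signed subsets of $[k]$, so $X_i$ has size $i$. Call it *positive* if $k$ has sign $+$ in $X_k$. Call it *balanced* if its vectors, truncated to the first $k-1$ coordinates, have $0$ in their convex hull. Balanced $k$-flags come in opposite pairs, each with exactly one positive member. Let $b_k$ be the number of these pairs.

We have $b_1=1$, and $b_n=0$ by assumption. For a contradiction it suffices to show that $b_{k+1}\equiv b_k\pmod 2$ for $1\le k<n$.

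Truncate all vectors to $\mathbb R^k$. Call a $k$-element chain a *door* if the convex hull of its vectors meets the positive half of the $k$-th coordinate axis. Let $N$ be the number of pairs $(F,D)$ in which $F$ is a positive $(k+1)$-flag and $D\subset F$ is a door.

*Counting by flags.* The vectors of $F$ span a $k$-simplex in $\mathbb R^k$. By general position, no facet hyperplane contains $0$, and the $k$-th axis misses every face with fewer than $k$ vertices. So the positive half-axis crosses exactly one facet if the simplex contains $0$, and zero or two facets otherwise. Hence $N\equiv b_{k+1}$.

*Counting by doors.* A door $D\subset F$ lacks exactly one of the sizes $1,\dots,k+1$, and it has exactly two completions to a $(k+1)$-flag. Indeed, if the missing size is at most $k$, we choose which of two signed elements is added first. If it is $k+1$, we choose the sign of the last element added. Both completions are positive unless we are choosing the sign of the element $k+1$, which happens exactly when $D$ is a $k$-flag. Every $k$-flag has exactly one positive completion. So $N$ has the same parity as the number of $k$-flags that are doors.

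A $k$-flag is balanced exactly when its convex hull meets the $k$-th axis. That hull lies in a hyperplane avoiding $0$, so it then meets the axis in a single nonzero point. Hence exactly one flag of each balanced pair is a door, and no other $k$-flag is. Thus $N\equiv b_k$. ∎
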